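\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\KL{\operatorname{KL}}
\newcommand\law{\operatorname{law}}
\newcommand\GL{\operatorname{GL}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\eps{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Colouring dense and sparse random Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an abelian, or more generally nilpotent, group of order $n$, let $\Gamma$ be a random Cayley graph on $G$ with edge probability $p$, and put $d=n\log\frac1{1-p}$. We show that $\chi(\Gamma)\leq(1+o(1))\frac{d}{2\log d}$ with high probability whenever $np\to\infty$ and $1-p\geq n^{-o(1)}$. This matches the chromatic number of $G(n,p)$. When also $p\geq n^{-1/2}\log^7n$, we prove the same bound for Cayley graphs on all groups and for Cayley sum graphs on all abelian groups. Green had proved it for sum graphs with $p=\frac12$ and $n$ coprime to $6$.
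\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $0<p<1$ write
\[ b:=\log\frac1{1-p},\qquad d:=nb,\]
so that $d\sim np$ when $p\to0$. By theorems of Bollob\'as \cite{bollobas} and {\L}uczak \cite{luczak}, if $np\to\infty$ and $p$ is bounded away from $1$ then $G(n,p)$ has chromatic number $(1+o(1))\frac d{2\log d}$ whp\footnote{That is, with probability tending to $1$ along any sequence of instances satisfying the stated hypotheses. Logarithms are natural unless a base is shown.}. Green \cite{green} showed that random Cayley sum graphs obey the same upper bound when $p=\frac12$ and the group is abelian of order coprime to $6$. Here we extend his theorem to other groups and other densities.

Let $G$ be a group of order $n$. To form the \emph{random Cayley graph} $\Gamma(G,p)$, put each class $\{g,g^{-1}\}$ with $g\neq1$ into a set $A$ independently with probability $p$, and join $x$ to $y$ when $x^{-1}y\in A$. If $G$ is abelian, the \emph{random Cayley sum graph} $\Gamma^+(G,p)$ is formed by putting each element into $A$ independently with probability $p$, and joining distinct $x,y$ when $x+y\in A$.

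\begin{theorem}\label{main}
Let $G$ be a nilpotent group of order $n$, for instance an abelian group. Suppose that $np\to\infty$ and $1-p\geq n^{-o(1)}$. Then whp $\Gamma=\Gamma(G,p)$ satisfies
\begin{equation}\label{bound}
\chi(\Gamma)\leq(1+o(1))\frac d{2\log d}.
\end{equation}
\end{theorem}

The degree $np$ may tend to infinity arbitrarily slowly. Some condition on $1-p$ is needed: if $n$ is prime and $1-p=n^{-0.9}$ then the complement of $\Gamma$ is whp triangle-free, so that $\chi(\Gamma)\geq n/2$ and \eqref{bound} fails.

Most of our work goes into a result which involves no group at all.

\begin{definition}\label{union}
Let $V$ be a set of $n$ vertices. Let $(M_a)$ be a finite family of graphs on $V$, each of maximum degree at most $\Delta$; we call the indices $a$ \emph{labels}. Let $b_a>0$ be numbers such that
\begin{equation}\label{rates}
\sum_{a:\,xy\in M_a}b_a\leq b=\frac dn\qquad\text{for all distinct }x,y\in V.
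\end{equation}
Put each label $a$ into $A$ independently with probability $p_a:=1-e^{-b_a}$. We call the random graph $\Gamma_A:=\bigcup_{a\in A}M_a$ an \emph{$(n,d,\Delta)$-union}.
\end{definition}

Both $G(n,p)$ and $\Gamma^+(G,p)$ are $(n,d,1)$-unions, and $\Gamma(G,p)$ is an $(n,d,2)$-union.

\begin{theorem}\label{general}
Fix $\Delta$, and suppose that $n^{1/2}\log^7n\leq d=o(n\log n)$. Then whp an $(n,d,\Delta)$-union satisfies
\[ \chi(\Gamma_A)\leq\Big(1+O\Big(\frac{\log\log n+b}{\log n}\Big)\Big)\frac d{2\log d}.\]
In particular, if $n^{-1/2}\log^7n\leq p\leq1-n^{-o(1)}$ then \eqref{bound} holds whp for $\Gamma(G,p)$ on every group, and for $\Gamma^+(G,p)$ on every abelian group.
\end{theorem}

At $p=\frac12$ the bound is $n/(2\log_2n-O(\log\log n))$. Thus we recover Green's theorem with no condition on $n$ and with an explicit error term. The example of $G(n,p)$ shows that the main term of Theorem \ref{general} is best possible. It is also best possible for $\Gamma^+(\Z/n\Z,p)$ with $n$ prime and $(\log n)^{-1/3+\eps}\leq p\leq\frac12$. There the independence number is whp $(2+o(1))b^{-1}\log n$, by Nenadov's extension \cite{nenadov} of results of Green and Morris \cite{green-morris} and of Campos, Dahia and Marciano \cite{cdm}.

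Two further results take us below $d=n^{1/2}$.

\begin{theorem}\label{subgroup}
Suppose that $d\to\infty$ and that $G$ has a subgroup whose index lies between $d\log^4d$ and $d^2/\log^{15}d$. Then \eqref{bound} holds whp for $\Gamma(G,p)$, and also for $\Gamma^+(G,p)$ if $G$ is abelian.
\end{theorem}

\begin{proposition}\label{boxes}
Let $G=(\Z/q\Z)^r$, where $r\in\{1,2\}$ and $n=q^r$. Suppose that $d\to\infty$ and $d\leq n^{2/3}$. Then whp
\[ \chi(\Gamma(G,p))\leq(1+o(1))\frac d{\min(\log n,d^{1/6})}.\]
\end{proposition}

Proposition \ref{boxes} gives \eqref{bound} when $d\leq n^{1/2+o(1)}$, which is just the range missed by Theorem \ref{general}. The exponent $\frac12$ in that theorem and the constant $1$ in the proposition are therefore both needed for Theorem \ref{main}.

For sum graphs, Theorems \ref{general} and \ref{subgroup} give \eqref{bound} in the whole range of Theorem \ref{main} provided that no prime factor of $n$ exceeds $d/\log^{19}d$. This covers groups such as $\Z/2^r\Z$ and $\F_5^r$. We do not prove \eqref{bound} for all sum graphs, or for Cayley graphs on all groups, when $d<n^{1/2}\log^7n$; see Section \ref{questions}.

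\emph{Previous results.} Alon \cite{alon}, using work with Krivelevich and Sudakov \cite{aks}, proved the bound $O(d/\log d)$ for all groups, in a model with a prescribed number of generators. Mrazovi\'c \cite{mrazovic} studied $\F_2^r$ at $p=\frac12$, where the chromatic number is of smaller order. Christofides and Markstr\"om \cite{cm} considered the graph obtained from a Latin square by keeping each symbol with a fixed probability $p$, and proved the bound $(4+o(1))n/\log_{1/(1-p)}n$. Each pair of vertices there carries at most two symbols, so Theorem \ref{general} replaces the $4$ by $1$.

The method behind Proposition \ref{boxes} is not new. Alon \cite{alon} used quotients, and colourings of cyclic groups by dilated intervals, for sparse Cayley graphs. Tung \cite{tung} developed this approach to show that $c\log n$ random generators give a $3$-colourable graph on any abelian group. For abelian groups with little small torsion he obtains, in our notation, about $9d/\log n$ colours when this number is large and at most $n^{1/11}$. We include a proof because we need the constant $1$ as far as $d=n^{1/2+o(1)}$, and also the case $r=2$.

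Unlike \cite{bollobas,green}, we do not show that every large set of vertices contains a large independent set. Instead we build a colouring from a single random independent set, by a replacement argument in the style of Lindeberg. Several other ingredients are borrowed. Combining a weak second moment bound with concentration goes back to Frieze \cite{frieze}, and comparison with a planted model is used by Achlioptas and Coja-Oghlan \cite{aco}. Our coupling is a form of Marton's \cite{marton}. Hiding a planted set among random points and then resampling it appears in work of Mossel, Niles-Weed, Sun and Zadik \cite{mnsz}. Finally, we use a random ordering as in the usual proof of the Caro--Wei bound \cite{alon-spencer}.

\section{Preliminary reductions}\label{reductions}

Throughout, $n$ and $d$ are sufficiently large and implied constants may depend on $\Delta$. Small sets of leftover vertices will be handled by the following lemma, which is proved in Appendix \ref{matrices}.

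\begin{lemma}\label{small}
Let $\Gamma_A$ be an $(n,d,\Delta)$-union with $d\geq\Delta$. Then whp every $U\subset V$ satisfies $\chi(\Gamma_A[U])\leq d|U|/n+\sqrt{\Delta d}\log^2n+1$.
\end{lemma}

We first deduce Theorems \ref{subgroup} and \ref{main} from Theorem \ref{general} and Proposition \ref{boxes}. Write $N_-:=d\log^4d$ and $N_+:=d^2/\log^{15}d$, and note that
\begin{equation}\label{window}
N^{1/2}\log^7N\leq d\qquad\text{whenever }1\leq N\leq N_+.
\end{equation}

\begin{proof}[Proof of Theorem \ref{subgroup}]
Let $\Gamma$ be either graph, and let $H$ be a subgroup of index $N\in[N_-,N_+]$. Define $\overline\Gamma$ on the right cosets of $H$ by joining two distinct cosets if $\Gamma$ has an edge between them. A label $\{g,g^{-1}\}$ joins $Hx$ only to $Hxg^{\pm1}$, and in the sum graph a label $a$ joins $x+H$ only to $a-x+H$. Moreover at most $|H|$ labels can produce an edge between two given cosets, equal or not: those meeting $x^{-1}Hy$ in the first case, and those in $x+y+H$ in the second. As $b|H|=d/N$, the graph $\overline\Gamma$ is an $(N,d,2)$-union. By \eqref{window} and Theorem \ref{general}, it satisfies \eqref{bound} whp.

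A colouring of $\overline\Gamma$ lifts to a proper colouring of the union of those cosets which contain no edge of $\Gamma$. Let $U$ be the set of remaining cosets. The probability that at least $s$ chosen labels produce edges inside a given coset is at most $(d/N)^s$. Taking $s=1$ gives $\E|U|\leq d$, so whp $|U|\leq d\log d$. Lemma \ref{small} then gives $\chi(\overline\Gamma[U])=O(d/\log^3d)$. Taking $s=\lceil\log d\rceil$ and summing over the $N\leq d^2$ cosets, we see that whp every coset induces a graph of maximum degree at most $2\log d$. A product colouring therefore deals with the cosets in $U$ using $O(d/\log^2d)$ new colours.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By passing to subsequences we may treat the following cases separately. If $n\leq N_+$ then Theorem \ref{general} applies, by \eqref{window}. A nilpotent group has a normal subgroup of every index dividing its order, so Theorem \ref{subgroup} applies if $n$ has a divisor in $[N_-,N_+]$.

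Suppose that neither holds. Let $q_1\geq q_2\geq\cdots$ be the prime factors of $n$, with multiplicity, and let $s$ be minimal with $N:=q_1\cdots q_s\geq N_-$. Then $N>N_+$, and so $q_s>N_+/N_-=d/\log^{19}d$. Since $q_s^2>N_-$, we must have $s\leq2$. Take a quotient $\pi:G\to\overline G$ of order $N$. As $\overline G$ is nilpotent, it is either cyclic or of the form $(\Z/q\Z)^2$.

With probability at least $1-d/N=1-o(1)$ the set $A$ misses $\ker\pi$, and then $\pi$ is a graph homomorphism to the Cayley graph of $\pi(A)$. Each nontrivial class $\{\overline g,\overline g^{-1}\}$ is the image of at most $n/N$ classes of $G$. These classes therefore lie in $\pi(A)$ independently, each with probability at most $1-e^{-d/N}$. So it suffices to colour $\Gamma(\overline G,1-e^{-d/N})$, whose parameter $d$ is unchanged. Since $N>N_+$, we have $d\leq N^{2/3}$ and $\min(\log N,d^{1/6})\geq(2-o(1))\log d$. Proposition \ref{boxes} completes the proof.
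\end{proof}

From here to the end of Section \ref{overlap} we work under the hypotheses of Theorem \ref{general}. Set $L:=\log n$, $\tau:=L^{-10}$ and
\begin{gather*}
k:=\Big\lfloor\frac2b(\log d-40\log L)\Big\rfloor-2,\\
j:=\lceil k/L^5\rceil,\qquad m:=k-j,\qquad \ell:=\lceil d/L^5\rceil.
\end{gather*}
The hypotheses give $k\to\infty$ and $m\sim k$, together with
\begin{equation}\label{params}
bk\leq2L,\qquad\frac{k^2}n\leq\frac4{L^{12}},\qquad\frac{\ell m}n\leq\frac4{L^4},\qquad e^{b(k/2+j)}\leq\frac{2d}{L^{40}}.
\end{equation}
For the last of these, note that $bj\leq b+2L^{-4}$.

For a graph $\Gamma$ on $V$, let $\rho_m(\Gamma)$ be the least number of vertices whose deletion leaves a graph of chromatic number at most $n/m$.

\begin{proposition}\label{almost}
We have $\E\rho_m(\Gamma_A)=O(n/L^2)$.
\end{proposition}

This implies Theorem \ref{general}. Indeed, Markov's inequality shows that whp at most $n\log L/L^2$ vertices need be deleted. By Lemma \ref{small} they can whp be coloured with $O(d\log L/L^2)$ colours. The other vertices need at most
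\[ \frac nm=\frac d{2\log d-O(\log L+b)}\]
colours, and $L/2\leq\log d\leq2L$.

\section{The replacement argument}

In this section $\Gamma$ is a fixed graph on $V$, and $m,\ell$ may be any positive integers. For a sequence $X$ of vertices, let $e_\Gamma(X)$ be the number of pairs $i<i'$ such that $x_ix_{i'}$ is an edge.

A \emph{mask} of a vertex $x$ is a sequence $Y\in V^\ell$ obtained by putting $x$ in a uniformly random position and filling the other $\ell-1$ positions with uniformly random vertices. These choices are independent of each other and of everything else.

\begin{lemma}\label{replace}
Let $X=(x_1,\dots,x_m)$ be a random sequence of vertices, with any distribution, and let $Y_i$ be a mask of $x_i$. Let $\delta_i$ be the expected total variation distance between $\law(x_i\mid Y_1,\dots,Y_{i-1})$ and the uniform distribution on $V$. Then
\[ \rho_m(\Gamma)\leq\frac nm\Big(\E e_\Gamma(X)+\sum_{i=1}^m\delta_i\Big)+9\sqrt{\ell mn}.\]
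\end{lemma}

\begin{proof}
Write $\eta$ for the quantity in brackets. We may assume that $81\ell m\leq n$, as otherwise the bound exceeds $n$. Put $t:=\lceil\sqrt{\ell n/m}\rceil$ and $N:=(t+\ell-1)m$. Then $\ell\leq t$, and so
\[ tm\leq N\leq4\sqrt{\ell mn}\leq n.\]
For a multiset $S$ of $N$ vertices, let $f(S)$ be the least number of elements, counted with multiplicity, whose removal leaves vertices inducing a $t$-colourable graph. Changing one element of $S$ changes $f(S)$ by at most $1$.

Take independent copies $X^1,\dots,X^t$ of $X$, and concatenate them. For $0\leq r\leq tm$, let $S_r$ consist of the first $r$ terms of this sequence together with $N-r$ independent uniform vertices. In $S_{tm}$ we may remove the uniform vertices, and one end of each edge inside each $X^s$, and then use one colour for each $X^s$. Hence
\[ \E f(S_{tm})\leq\ell m+t\,\E e_\Gamma(X).\]

We claim that if $r=(s-1)m+i$ with $1\leq i\leq m$, then
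\begin{equation}\label{step}
\E f(S_{r-1})\leq\E f(S_r)+\delta_i.
\end{equation}
Let $S$ consist of the first $r-1$ terms and $N-r$ uniform vertices. We obtain $S_r$ by adjoining $x_i^s$ to $S$, and $S_{r-1}$ by adjoining a fresh uniform vertex. Since $N-r\geq(\ell-1)m$, we can use $(\ell-1)(i-1)$ of the uniform vertices in $S$ to build masks $Y_1,\dots,Y_{i-1}$ of $x^s_1,\dots,x^s_{i-1}$. Then $S$ consists of the entries of these masks together with a multiset $W$ which is independent of $(Y_1,\dots,Y_{i-1},x^s_i)$. Condition on the masks and on $W$. This fixes $S$, and leaves $x_i^s$ with its conditional law given the masks. The function $v\mapsto f(S+\{v\})$ takes values in an interval of length $1$, so its means under two distributions differ by at most their total variation distance. Averaging gives \eqref{step}.

Summing \eqref{step} over $r$ yields $\E f(S_0)\leq\ell m+t\eta$. The expected number of repeats in $S_0$ is at most $N^2/n$, and replacing them by random unused vertices produces a uniformly random $N$-subset of $V$. Now choose $\lfloor n/N\rfloor$ disjoint $N$-subsets at random. Give each its own $t$ colours, making the necessary deletions, and delete the vertices lying in none of them. This uses at most $tn/N\leq n/m$ colours. The expected number of deleted vertices is at most
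\[ \frac nN\Big(\ell m+t\eta+\frac{N^2}n\Big)+N\leq\frac nm\eta+\frac{n\ell}t+2N\leq\frac nm\eta+9\sqrt{\ell mn}.\qedhere\]
\end{proof}

\section{Planting an independent set}

We now construct a distribution to which Lemma \ref{replace} can be applied. Let $X=(x_1,\dots,x_k)$ consist of independent uniform vertices. Put $r_a(X):=e_{M_a}(X)$, and let $C[X]:=\{a:r_a(X)>0\}$ be the set of labels spanned by $X$. For a sum graph this is the restricted sumset of $X$. Define
\[ w_X(u,v):=\frac1b\sum_{a\in C[X]:\,uv\in M_a}b_a,\qquad w_X(v,S):=\sum_{u\in S}w_X(u,v).\]
By \eqref{rates} we have $0\leq w_X(u,v)\leq1$, and clearly $w_X(v,v)=0$.

\begin{definition}
We call $X$ \emph{tame} if, for every $S\subset V$ with $|S|\leq k$, there are at most $L^{29}k$ vertices $v$ with $w_X(v,S)>\tau k$.
\end{definition}

\begin{lemma}\label{tame}
The sequence $X$ is tame with probability at least $1-n^{-5}$.
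\end{lemma}

This too is proved in Appendix \ref{matrices}. Set $C^*[X]:=C[X]$ if $X$ is tame, and $C^*[X]:=\emptyset$ otherwise. Let $Q$ be the law of $A$. The \emph{planted} set of labels $B$ is obtained by taking a sample from $Q$, independently of $X$, and removing $C^*[X]$ from it. Let $Y=(Y_1,\dots,Y_m)$ be masks of $x_1,\dots,x_m$, and put
\[ T:=(x_{m+1},\dots,x_k),\qquad Z:=(Y,T).\]

We write $\KL$ for relative entropy and $I$ for mutual information; the standard properties that we use may be found in \cite{cover}. The next estimate is proved in Section \ref{overlap}.

\begin{proposition}\label{entropy}
We have $\E\KL(\law(B\mid Z)\,\|\,Q)\leq\kappa$, where $\kappa:=5k/L^9$.
\end{proposition}

The left-hand side equals $\KL(\law(B)\,\|\,Q)+I(B;Z)$, so each of these two terms is at most $\kappa$. The first bound lets us return from $B$ to $A$.

\begin{lemma}\label{coupling}
There is a coupling of $A\sim Q$ with $(X,Y,B)$ such that $A$ and $(X,Y)$ are conditionally independent given $B$, and $\E e_{\Gamma_A}(X)\leq5k/L^4$.
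\end{lemma}

\begin{proof}
Order the labels, and let $\pi_a$ be the conditional probability that $a\in B$, given which earlier labels lie in $B$. Conditionally on $X$, the labels lie in $B$ independently with probabilities $p_a$ or $0$. Hence $\pi_a\leq p_a$.

Take independent uniform variables $u_a\in[0,1]$. Generate $B$ one label at a time by the rule that $a\in B$ when $u_a\leq\pi_a$, and set $A:=\{a:u_a\leq p_a\}$. Then sample $(X,Y)$ from its conditional law given $B$, using fresh randomness. Each value of $B$ corresponds to a box in the space of the $u_a$, and so
\[ z_a:=\P(a\in A\setminus B\mid B)=1_{a\notin B}\frac{p_a-\pi_a}{1-\pi_a},\qquad\E z_a^2=\E\frac{(p_a-\pi_a)^2}{1-\pi_a}.\]
The relative entropy of the Bernoulli law of mean $\pi_a$ with respect to that of mean $p_a$ is
\[ \int_{\pi_a}^{p_a}\frac{u-\pi_a}{u(1-u)}\,du\geq\frac{(p_a-\pi_a)^2}{2p_a(1-\pi_a)}.\]
By the chain rule, it follows that $\sum_a\E z_a^2/p_a\leq2\KL(\law(B)\,\|\,Q)\leq2\kappa$.

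Given the values of one pair of terms of $X$, any other pair is an edge of $M_a$ with probability at most $\Delta/n$. Thus
\[ \E r_a(X)^2\leq(1+\Delta k^2/n)\E r_a(X)\leq2\E r_a(X).\]
Since $p_a\leq b_a$, \eqref{rates} gives $\sum_ap_a\E r_a(X)^2\leq bk^2$. Conditional independence, Cauchy--Schwarz and \eqref{params} now yield
\[ \E\sum_{a\in A\setminus B}r_a(X)=\sum_a\E\big(z_ar_a(X)\big)\leq(2\kappa bk^2)^{1/2}\leq\sqrt{20}\,k/L^4.\]
If $X$ is tame then it spans no label of $B$, so $e_{\Gamma_A}(X)\leq\sum_{a\in A\setminus B}r_a(X)$. By Lemma \ref{tame}, the other $X$ contribute at most $k^2n^{-5}$ to the expectation.
\end{proof}

The bound on $I(B;Z)$ controls the numbers $\delta_i$. It is for this step that $j$ vertices were left unmasked.

\begin{lemma}\label{information}
For every $i\leq m$ we have $I(x_i;B,Y_1,\dots,Y_{i-1})\leq5/L^4$.
\end{lemma}

\begin{proof}
The $j$ terms of $T$ are independent of one another and of $Y$. Therefore
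\[ \sum_{u>m}I(x_u;B,Y)\leq I(T;B,Y)=I(T;B\mid Y)\leq I(Z;B)\leq\kappa.\]
The set $C^*[X]$ does not depend on the order of the terms of $X$. Exchanging $x_i$ and $x_u$, we find that for each $u>m$
\[ I(x_i;B,Y_1,\dots,Y_{i-1})=I(x_u;B,Y_1,\dots,Y_{i-1})\leq I(x_u;B,Y).\]
The left-hand side is thus at most $\kappa/j\leq5/L^4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{almost}]
Use the coupling of Lemma \ref{coupling}. For each value of $(A,B)$, apply Lemma \ref{replace} to $\Gamma_A$ and the conditional law of $(x_1,\dots,x_m)$ given $(A,B)$. This is the same as the conditional law given $B$, and under it the $Y_i$ are still masks of the $x_i$. Unconditionally $x_i$ is uniform, so Pinsker's inequality, Jensen's inequality and Lemma \ref{information} give
\[ \E\delta_i\leq\big(\tfrac12I(x_i;B,Y_1,\dots,Y_{i-1})\big)^{1/2}\leq2/L^2.\]
Averaging over $(A,B)$ and using \eqref{params}, we conclude that
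\[ \E\rho_m(\Gamma_A)\leq\frac nm\Big(\frac{5k}{L^4}+\frac{2m}{L^2}\Big)+9\sqrt{\ell mn}=O(n/L^2).\qedhere\]
\end{proof}

\section{Overlapping sets of labels}\label{overlap}

We turn to Proposition \ref{entropy}, which is a second moment estimate. For a set $C$ of labels write $\beta(C):=\sum_{a\in C}b_a$. The law of $B$ given $X$ has density
\[ \phi_X(B)=e^{\beta(C^*[X])}1_{B\cap C^*[X]=\emptyset}\]
with respect to $Q$, and its law given $Z$ has density $\E(\phi_X\mid Z)$. By Jensen's inequality, a law with density $\phi$ has relative entropy at most $\log\E_Q\phi^2$. Also $\E_Q\phi_X\phi_{X'}=\exp\beta(C^*[X]\cap C^*[X'])$ for any two sequences $X,X'$. A second use of Jensen's inequality gives
\begin{equation}\label{second}
\E\KL(\law(B\mid Z)\,\|\,Q)\leq\log\E\exp\beta(C^*[X]\cap C^*[X']),
\end{equation}
where $X'$ is a conditionally independent copy of $X$ given $Z$.

Since $x_i$ is uniform, its position in $Y_i$ is independent of $Y_i$. So $X'$ is obtained by choosing a fresh position in each mask, and keeping $x_i'=x_i$ for $i>m$. It follows that, given $X$ alone, the vertices $x'_1,\dots,x'_m$ are independent and
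\begin{equation}\label{spread}
\P(x'_i\in W\mid X)\leq\frac1\ell+\frac{|W|}n\qquad(i\leq m,\ W\subset V).
\end{equation}

If $X$ is not tame then the exponent in \eqref{second} is zero. We therefore fix a tame $X$, and take all expectations over $X'$. Given a linear order $\prec$ on $[m]$, call $i\in[m]$ \emph{heavy} if $w_X(x'_i,S_i)>\tau k$, where $S_i$ is the set of vertices $x'_u$ with $u\prec i$ or $u>m$. Let $h_\prec$ be the number of heavy indices, and let $\overline h$ be its average over all $m!$ orders.

\begin{lemma}\label{heavy}
For $\lambda\geq0$ we have $\log\E e^{\lambda\overline h}\leq3kL^{30}e^\lambda/d$.
\end{lemma}

\begin{proof}
Fix $\prec$, and reveal $x'_1,\dots,x'_m$ in the order that it prescribes. The set $S_i$ is known before $x'_i$ is revealed. By tameness, \eqref{spread} and \eqref{params}, the conditional probability that $i$ is heavy is at most
\[ \frac1\ell+\frac{L^{29}k}n\leq\frac{3L^{30}}d.\]
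Hence $\E e^{\lambda h_\prec}\leq(1+3L^{30}e^\lambda/d)^m$. By convexity, $e^{\lambda\overline h}$ is at most the average of the $e^{\lambda h_\prec}$.
\end{proof}

The next lemma is deterministic. Averaging over orders gives it the coefficient $k/2$ where a single order would give $k$, and this is the source of the factor $2$ in \eqref{bound}.

\begin{lemma}\label{ordering}
For every $X'$ we have
\[ b^{-1}\beta(C[X]\cap C[X'])\leq\binom j2+\tau k^2+\Big(\frac k2+j\Big)\overline h.\]
\end{lemma}

\begin{proof}
Choose $J\subset[k]$ containing exactly one index for each distinct vertex of $X'$. Put $\omega_{iu}:=w_X(x'_i,x'_u)$ if $i,u\in J$, and $\omega_{iu}:=0$ otherwise. For $i\leq m$ let
\[ s_i:=\sum_{u>m}\omega_{iu}\leq j,\qquad g_i:=\sum_{u\leq m}\omega_{iu}\leq m.\]
If $a\in C[X']$ then $M_a$ has an edge $x'_ix'_u$ with $i,u\in J$. Therefore
\[ b^{-1}\beta(C[X]\cap C[X'])\leq\sum_{i<u}\omega_{iu}\leq\binom j2+\sum_{i\leq m}\Big(s_i+\frac{g_i}2\Big).\]
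Let $P_i$ be the proportion of orders in which $i$ is heavy, so that $\overline h=\sum_iP_i$. It suffices to prove that
\begin{equation}\label{vertex}
s_i+g_i/2\leq\tau k+(k/2+j)P_i.
\end{equation}

The indices in $J$ carry distinct vertices, so $i$ is heavy whenever $s_i+\sum_{u\prec i}\omega_{iu}>\tau k$. If $s_i>\tau k$ then $P_i=1$, and \eqref{vertex} is clear. Suppose that $s_i\leq\tau k$. In a random order, the number $\nu$ of indices after $i$ is uniform on $\{0,\dots,m-1\}$. All weights are at most $1$, so $\sum_{u\prec i}\omega_{iu}\geq g_i-\nu$. Thus $i$ is heavy whenever $\nu<s_i+g_i-\tau k$. The last quantity is at most $m$, and hence
\[ s_i+g_i-\tau k\leq mP_i\leq kP_i.\]
Averaging this with the inequality $s_i-\tau k\leq0$ gives \eqref{vertex}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{entropy}]
We have $\binom j2\leq(j-1)^2\leq\tau k^2$. Apply Lemma \ref{ordering}, and then Lemma \ref{heavy} with $\lambda=b(k/2+j)$. By \eqref{params}, every tame $X$ satisfies
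\begin{align*}
\log\E\exp\beta(C[X]\cap C[X'])&\leq2b\tau k^2+\frac{3kL^{30}}d\cdot\frac{2d}{L^{40}}\\
&\leq\frac{4k}{L^9}+\frac{6k}{L^{10}}\leq\kappa.
\end{align*}
The result follows from \eqref{second}.
\end{proof}

\section{Colouring with boxes}

Here we prove Proposition \ref{boxes}. The parameters of Section \ref{reductions} are no longer in force. Fix $\eps\in(0,1)$ and put
\[ \lambda:=\min(\log n,d^{1/6}),\qquad h:=\big\lceil((1+\eps)d/\lambda)^{1/r}\big\rceil,\qquad R:=\lceil q/h\rceil-1.\]
Then $\lambda\to\infty$, $h\geq\lambda^{5/2}$ and $q/h\geq n^{1/6}$. With $\theta:=\lambda^{-2}$, we therefore have
\begin{equation}\label{theta}
\theta h\to\infty,\qquad\theta R\to\infty.
\end{equation}
It is enough to show that whp $h^r$ colours suffice.

Let $D:=\{-R,\dots,R\}^r\subset G$. Dividing each coordinate into the intervals $[iq/h,(i+1)q/h)$ partitions $G$ into $h^r$ boxes, and two points of the same box differ by an element of $D$. So if some $g\in\GL_r(\Z/q\Z)$ has $A\cap g^{-1}D=\emptyset$, then we obtain a proper colouring by assigning to $x$ the box containing $gx$.

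\begin{lemma}\label{lattice}
There are $O(\theta^{-12})$ matrices $g\in\GL_r(\Z/q\Z)$ such that $|D\cap g^{-1}D|\geq\theta|D|$.
\end{lemma}

\begin{proof}
We show that each entry $\alpha=g_{ij}$ has $O(\theta^{-3})$ possible values. Some segment of $D$ in the $j$th coordinate direction contains $J\geq\theta(2R+1)$ points of $g^{-1}D$. Subtracting the first of these from each of them, we get $J$ integers $u\in[0,2R]$ for which $\alpha u\equiv v\pmod q$ with $|v|\leq2R$. The corresponding $J$ points $(u,v)$ lie in a lattice of determinant $q$, and in a rectangle of area $8R^2$.

If they were not collinear, their convex hull could be divided into at least $J-2$ lattice triangles, each of area at least $q/2$. This would give $J\leq2+16R^2/q\leq2+16R/h$, contrary to \eqref{theta}. So they are collinear. As $J-1\geq\theta R$, the closest two differ by a vector $(u_0,v_0)$ with $1\leq u_0\leq2/\theta$ and $|v_0|\leq4/\theta$. There are $O(\theta^{-2})$ such vectors, and for each of them the congruence $\alpha u_0\equiv v_0\pmod q$ has at most $u_0$ solutions $\alpha$.
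\end{proof}

\begin{proof}[Proof of Proposition \ref{boxes}]
Let $\xi$ count those $g$ with $A\cap g^{-1}D=\emptyset$. Since $2^{r-1}=r$ for $r\in\{1,2\}$, we have
\[ \mu:=\frac{b|D|}2=(1+o(1))\frac{2^{r-1}d}{h^r}=(1+o(1))\frac{r\lambda}{1+\eps}.\]
Thus $\theta\mu\to0$ and $e^\mu\leq n^{r/(1+\eps)+o(1)}$. On the other hand,
\[ |\GL_r(\Z/q\Z)|\geq q^{r^2}(\varphi(q)/q)^r=n^{r-o(1)}.\]

A symmetric set $D'$ which contains $0$ and has no element of order $2$ is missed by $A$ with probability $e^{-b(|D'|-1)/2}$. Since $2R<q$, this applies to the sets $g^{-1}D$ and to their unions. By Lemma \ref{lattice},
\[ \frac{\E\xi^2}{(\E\xi)^2}\leq\E_g\exp\Big(\frac b2|D\cap g^{-1}D|\Big)\leq e^{\theta\mu}+\frac{O(\log^{24}n)\,e^\mu}{n^{r-o(1)}}=1+o(1).\]
Hence $\xi>0$ whp.
\end{proof}

\section{Further questions}\label{questions}

The proof of Theorem \ref{general} requires a random set of $k$ vertices to span only a small proportion of the labels. For groups this fails once $d$ is below $n^{1/2}$, and our other arguments need suitable subgroups or quotients. We have therefore not settled the following.

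\begin{question}
Under the hypotheses on $p$ in Theorem \ref{main}, does \eqref{bound} hold whp for $\Gamma(G,p)$ on every group, and for $\Gamma^+(G,p)$ on every abelian group? A test case is $\Gamma^+(\Z/n\Z,n^{-3/5})$ with $n$ prime.
\end{question}

In the next question, the upper bound follows from Theorem \ref{main} and Proposition \ref{boxes}. In particular \eqref{bound} is not sharp for these graphs when $d\leq n^{1/2-\eps}$.

\begin{question}
Let $n$ be prime and let $\log^6n\leq d\leq n$. Is it true that whp
\[ \chi(\Gamma(\Z/n\Z,p))=(1+o(1))\frac d{\max(\log n,2\log d)}\,?\]
\end{question}

\appendix

\section{Two bounds on random matrices}\label{matrices}

We identify $M_a$ with its adjacency matrix, write $\|\cdot\|$ for the operator norm, and again put $L=\log n$. The norm of a symmetric matrix with nonnegative entries is at most its largest row sum.

We use Tropp's matrix Freedman inequality \cite[Theorem 1.2]{tropp} in the following form. Let $(\Xi_i)$ be a finite martingale difference sequence of real symmetric $n\times n$ matrices. Suppose that almost surely $\|\Xi_i\|\leq R$ for all $i$ and $\|\sum_i\E_{i-1}\Xi_i^2\|\leq\sigma^2$, where $\E_{i-1}$ is expectation conditioned on the past. Then
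\[ \P\Big(\Big\|\sum_i\Xi_i\Big\|\geq t\Big)\leq2n\exp\Big(-\frac{t^2/2}{\sigma^2+Rt/3}\Big).\]
In particular, if $R\leq\sigma$ and $n$ is large then
\begin{equation}\label{freedman}
\P\Big(\Big\|\sum_i\Xi_i\Big\|\geq\sigma L^2\Big)\leq n^{-10}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{small}]
Take $\Xi_a:=(1_{a\in A}-p_a)M_a$, so that $\|\Xi_a\|\leq\Delta$. The matrix $\sum_a\E\Xi_a^2$ has nonnegative entries. By \eqref{rates}, the sum of its row $x$ is at most $\Delta\sum_ab_a\deg_{M_a}(x)\leq\Delta d$. So \eqref{freedman} applies with $\sigma=\sqrt{\Delta d}$.

The entries of $\sum_ap_aM_a$ are at most $d/n$. Hence whp every nonempty $U'\subset V$ induces a graph of average degree at most $d|U'|/n+\sigma L^2$. Apply this to all subsets of $U$, remove vertices of minimum degree one at a time, and colour greedily in the reverse order.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tame}]
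For $x,y\in V$ define the matrices
\[ P(x,y):=\frac1b\sum_{a:\,xy\in M_a}b_aM_a,\qquad P_1(x):=\E_yP(x,y),\qquad P_0:=\E_xP_1(x),\]
where the averages are uniform over $V$. All have nonnegative entries and norm at most $\Delta$. Since $P_1(x)=\frac1{bn}\sum_ab_a\deg_{M_a}(x)M_a$, its entries are at most $\Delta/n$ by \eqref{rates}. As in the Hoeffding decomposition, put
\[ K(x,y):=P(x,y)-P_1(x)-P_1(y)+P_0,\qquad F:=\sum_{u<i\leq k}K(x_u,x_i).\]
Then $\|K(x,y)\|\leq4\Delta$, and $K$ has mean zero in each variable separately. The matrix $w_X$ is entrywise at most $\sum_{u<i}P(x_u,x_i)$. By \eqref{params}, it follows that
\begin{equation}\label{entrywise}
w_X(v,v')\leq F_{vv'}+\Delta k^2/n\leq F_{vv'}+\tau/2.
\end{equation}

We bound $\|F\|$ by applying \eqref{freedman} twice. Let $F_i(y):=\sum_{u<i}K(x_u,y)$, and let $\mathcal E_i$ be the event that $\|F_i(y)\|\leq4\Delta\sqrt kL^2$ for all $y\in V$. Taking $\sigma=4\Delta\sqrt k$ and summing over $y$ shows that $\mathcal E_i$ fails with probability at most $n^{-9}$. The event $\mathcal E_i$ depends only on $x_1,\dots,x_{i-1}$, and $\E_yF_i(y)=0$. So the matrices $1_{\mathcal E_i}F_i(x_i)$ form a martingale difference sequence, to which \eqref{freedman} applies with $\sigma=4\Delta kL^2$. If every $\mathcal E_i$ holds then their sum is $F$. Thus $\|F\|\leq4\Delta kL^4$, except with probability at most $kn^{-9}+n^{-10}\leq n^{-5}$.

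Suppose that this bound holds, and let $|S|\leq k$. If $w_X(v,S)>\tau k$ then $(F1_S)(v)>\tau k/2$, by \eqref{entrywise}. The number of such $v$ is therefore at most
\[ \frac{\|F\|^2|S|}{(\tau k/2)^2}\leq64\Delta^2L^{28}k\leq L^{29}k,\]
and so $X$ is tame.
\end{proof}

\end{document}
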